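\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\title{Hamiltonian degree sequences in digraphs with one exact alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that for each $\beta>0$ a digraph of sufficiently large order $n$ is Hamiltonian if for all $i\le n/2$ its degree sequences satisfy (i) $d^+_{i-\beta n}\ge\min\{i+\beta n,n/2\}$ or $d^-_{n-i}\ge n-i+1$ and (ii) $d^-_{i-\beta n}\ge\min\{i+\beta n,n/2\}$ or $d^+_{n-i}\ge n-i+1$. The bound $n-i+1$ is best possible. This strengthens the approximate analogue of Chv\'atal's theorem due to K\"uhn, Osthus and Treglown, as well as its semi-exact version due to Christofides, Keevash, K\"uhn and Osthus. We also show that one can instead make all the conditions on the outdegrees exact.
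\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Chv\'atal~\cite{ch} determines which degree sequences force a Hamilton cycle: a graph with $n\ge3$ vertices and degrees $d_1\le\dots\le d_n$ is Hamiltonian provided that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for every $i<n/2$. Nash-Williams proposed the following analogue for digraphs. Our digraphs have no loops or parallel edges, but may contain $2$-cycles. We write $d^+_1\le\dots\le d^+_n$ and $d^-_1\le\dots\le d^-_n$ for the out- and indegree sequences, and we read an index smaller than~$1$ as~$1$.

\begin{conj}[Nash-Williams~\cite{nw}]\label{nw}
A strongly connected digraph on $n\ge3$ vertices is Hamiltonian if for all $i<n/2$
\begin{itemize}
\item[(i)] $d^+_i\ge i+1$ or $d^-_{n-i}\ge n-i$,
\item[(ii)] $d^-_i\ge i+1$ or $d^+_{n-i}\ge n-i$.
\end{itemize}
\end{conj}

K\"uhn, Osthus and Treglown~\cite{kot} proved an approximate version, with an error term $\beta n$ in each of the four inequalities. Lo and Patel~\cite{lp} reduced these error terms to $O(n^{26/27})$. Christofides, Keevash, K\"uhn and Osthus showed that the first alternatives can be capped at $n/2$. (The result of~\cite{kot} is the following statement without the cap.)

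\begin{thm}[\cite{ckko}]\label{ckko}
For every $\beta>0$, a digraph of sufficiently large order $n$ is Hamiltonian if for all $i<n/2$
\begin{itemize}
\item[(i)] $d^+_i\ge\min\{i+\beta n,n/2\}$ or $d^-_{n-i-\beta n}\ge n-i$,
\item[(ii)] $d^-_i\ge\min\{i+\beta n,n/2\}$ or $d^+_{n-i-\beta n}\ge n-i$.
\end{itemize}
\end{thm}

In all these results the second alternatives carry an error term. Our main result replaces them by exact bounds.

\begin{thm}\label{main}
For every $\beta>0$ there is an integer $n_0$ with the following property. Let $G$ be a digraph on $n\ge n_0$ vertices such that for all $1\le i\le n/2$
\begin{itemize}
\item[(i)] $d^+_{i-\beta n}\ge\min\{i+\beta n,n/2\}$ or $d^-_{n-i}\ge n-i+1$,
\item[(ii)] $d^-_{i-\beta n}\ge\min\{i+\beta n,n/2\}$ or $d^+_{n-i}\ge n-i+1$.
\end{itemize}
Then $G$ has a Hamilton cycle.
\end{thm}

Despite the shifted index in the first alternatives, Theorem~\ref{main} contains Theorem~\ref{ckko}. Indeed, the conditions of Theorem~\ref{ckko} at $i-\beta n/2$ imply those of Theorem~\ref{main} at $i$, with $\beta/2$ in place of $\beta$. For $i\le\beta n/2$ one uses instead that they force $d_1^+,d_1^-\ge\beta n$.

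On the way we prove a second strengthening of the theorem in~\cite{kot}, in which the error term is confined to the indegrees.

\begin{thm}\label{onesided}
For every $\beta>0$ there is an integer $n_0$ with the following property. Let $G$ be a digraph on $n\ge n_0$ vertices such that for all $1\le i<n$
$$d^+_i\ge i+1\quad\text{or}\quad d^-_{n-i-\beta n}\ge n-i+\beta n.$$
Then $G$ has a Hamilton cycle.
\end{thm}

In Section~\ref{examples} we show that neither the bound $n-i+1$ in Theorem~\ref{main} nor the bound $i+1$ in Theorem~\ref{onesided} can be lowered by one. So the appropriate form of Conjecture~\ref{nw} has $n-i+1$ in its second alternatives. We fall short of proving this form, as we are unable to make all four inequalities exact at once. In particular, we do not settle the P\'osa-type conjecture of Nash-Williams (see~\cite{kot}), which involves only the first alternatives.

The proofs in~\cite{kot,lp} rely on robust expansion. This is not available here, since a set of linear size may have only two outneighbours outside itself. Instead we consider an edge-maximal counterexample, in the spirit of the closure of Bondy and Chv\'atal~\cite{bc}. We show that between any two consecutive sparse cuts it contains a large complete bipartite graph. The sparse cuts themselves are then crossed by a greedy algorithm.

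The rest of the paper is arranged as follows. Section~\ref{examples} contains two examples. In Section~\ref{notation} we pass to bipartite graphs and analyse the greedy algorithm. The closure lemma is proved in Section~\ref{closure} and Theorem~\ref{onesided} in Section~\ref{secone}. In Section~\ref{secmain} we derive Theorem~\ref{main} by splitting the digraph into two parts, to each of which a bipartite form of Theorem~\ref{onesided} applies. One case of that argument uses Theorem~\ref{ckko}.

\section{Extremal examples}\label{examples}

Our first example shows that the new conditions are strictly weaker than the earlier ones. Let $4$ divide $n$. Take the digraph on $\{1,\dots,n\}$ in which $ij$ is an edge if $i\neq j$ and either $j\le\max\{i,n/2\}+2$ or $i>3n/4$. Then $d_1^+\ge n/2$, $d^-_1\ge n/4-1$ and $d^+_i\ge i+1$ for all $i\le n-2$. So Theorems~\ref{main} and~\ref{onesided} apply with $\beta=1/20$. However, for $n/2\le k\le 3n/4$ the set $\{1,\dots,k\}$ has only $k+2$ outneighbours. Moreover, for any fixed $\beta>0$ and large $n$, condition (ii) of Theorem~\ref{ckko} fails at $i=\lfloor 2n/5\rfloor$.

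The second example shows that our exact bounds are sharp.

\begin{prop}\label{sharp}
For every $n=10t\ge30$ there is a strongly connected non-Hamiltonian digraph on $n$ vertices with $d_1^+\ge n/2$, $d_1^-\ge n/10-1$ and $d_i^+\ge i$ for all $i\le n-2$.
\end{prop}

\begin{proof}
Take complete digraphs $L$ and $K$ of orders $6t$ and $3t$ and further vertices $z_1,\dots,z_t$. Add all edges $z_iz_j$ with $i\ne j\le i+1$, all edges from $K\cup\{z_1,\dots,z_t\}$ to $L$, all edges from $K$ to $\{z_2,\dots,z_t\}$, all edges from $z_t$ to $K$, and a single edge $uz_2$ with $u\in L$. This digraph is strongly connected. Its outdegree sequence is
$$\underbrace{6t-1,\dots,6t-1}_{6t-1\text{ times}},\ 6t,\ 6t+1,\dots,7t-1,\ \underbrace{n-2,\dots,n-2}_{3t\text{ times}},\ n-1,$$
and its smallest indegree is $d^-(z_1)=t-1$.

Suppose there is a Hamilton cycle, and follow it from $z_2$ until it first meets $K$. This path avoids $L$, as $uz_2$ is the only edge leaving $L$. So it runs through vertices $z_j$ and enters $K$ from $z_t$. The index grows by at most one in each step, so the path contains all of $z_2,\dots,z_t$ and avoids $z_1$. But then no inneighbour of $z_1$ precedes $z_1$ on the cycle, a contradiction.
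\end{proof}

Let $\beta\le1/20$ and let $n$ be large. This digraph satisfies the conditions of Theorem~\ref{main} with $n-i$ in place of $n-i+1$, and those of Theorem~\ref{onesided} with $i$ in place of $i+1$. It also satisfies the conditions of Conjecture~\ref{nw} in their literal form.

\section{Notation and two lemmas on matchings}\label{notation}

We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$. We omit floors and ceilings from terms such as $\beta n$.

Throughout, $B$ is a bipartite graph with classes $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$, each listed in nondecreasing order of degree. The index of a vertex is its \emph{rank}, and again indices below $1$ are read as~$1$. For $1\le i<n$ and $r>0$ we consider the conditions
\begin{align*}
P(i)&:\ d(x_i)\ge i+2, & Q(i)&:\ d(y_{n-i})\ge n-i+2,\\
P_r(i)&:\ d(x_{i-r})\ge i+r, & Q_r(i)&:\ d(y_{n-i-r})\ge n-i+r.
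\end{align*}
Exchanging $X$ and $Y$ turns $P(i)$ into $Q(n-i)$ and $P_r(i)$ into $Q_r(n-i)$. Note that $Q(i)$ says that the $i+1$ vertices of highest rank in $Y$ have at most $i-2$ non-neighbours each in $X$.

A \emph{linking} of $B$ is a perfect matching $I$ between $X$ and $Y$. Its pairs, the \emph{links}, need not be edges of $B$. A matching $M$ in $B$ is \emph{acyclic} if the multigraph $M\cup I$ has no cycle, and \emph{Hamiltonian} if $M\cup I$ is a single spanning cycle. If $M$ is acyclic, each unmatched vertex is an end of a path of $M\cup I$. The other end, its \emph{mate}, is unmatched and lies in the other class. Adding an edge between unmatched vertices which are not mates keeps $M$ acyclic. To \emph{contract} $M$ is to delete the matched vertices and to link each remaining vertex to its mate. We call $B$ \emph{flexible} if it has a Hamiltonian matching for every linking. Clearly $K_{n,n}$ is flexible.

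Given a digraph $G$, let $B(G)$ have an out-copy $v^+\in X$ and an in-copy $v^-\in Y$ of each vertex $v$. Join $u^+$ to $v^-$ if $uv\in E(G)$ or $u=v$, and link $v^+$ to $v^-$. Then $d(x_i)=d_i^++1$ and $d(y_i)=d_i^-+1$. For $n\ge2$, the Hamiltonian matchings of $B(G)$ correspond to the Hamilton cycles of~$G$.

The first lemma uses the idea behind Fink's proof of Kreweras' conjecture~\cite{fink}.

\begin{lemma}\label{glue}
Let $M$ be an acyclic matching in $B$, and let the unmatched vertices be partitioned into flexible subgraphs $B_1,\dots,B_r$. Call $B_i$ and $B_j$ adjacent if a vertex of $B_i$ has its mate in $B_j$. If the resulting graph is connected, then $B$ has a Hamiltonian matching.
\end{lemma}

\begin{proof}
Contract $M$ and use induction on $r$, the case $r=1$ being trivial. We may assume that $B_2,\dots,B_r$ still form a connected graph. The links leaving $B_1$ have the same positive number of ends in each class of $B_1$. Pair up these ends by artificial links, and take a Hamiltonian matching $M_1$ of $B_1$ for the linking so obtained. The corresponding cycle contains an artificial link, so $M_1$ is acyclic for the true linking. Contracting $M_1$ keeps all links among $B_2,\dots,B_r$, and the induction hypothesis applies.
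\end{proof}

The next lemma lets us handle exact bounds in one class at the cost of an error term in the other.

\begin{lemma}\label{greedy}
Let $n\ge4$, and let $X'\subseteq X$ and $Y'\subseteq Y$ be completely joined in $B$. Suppose that $d(x_1)\ge2$, that $d(x_i)\ge i+2$ for $2\le i\le|X\sm X'|$, and that $d(y_j)\ge j+4\sqrt n$ for $j\le|Y\sm Y'|$. Then $B$ is flexible.
\end{lemma}

\begin{proof}
Fix a linking. List $X\sm X'$ as $u_1,\dots,u_a$ and $Y\sm Y'$ as $v_1,\dots,v_b$ in nondecreasing order of degree. Thus $d(u_i)\ge d(x_i)$ and $d(v_j)\ge d(y_j)$. Extend these orders to $X$ and $Y$ by putting $X'$ and $Y'$ last. It suffices to find an acyclic matching covering all the $u_i$ and $v_j$. Indeed, its paths then have their ends in $X'$ and $Y'$, and so they can be joined into one cycle.

Let $h:=\lceil\sqrt n\rceil$. For $i=1,\dots,a$ in turn, if $u_i$ is still unmatched, perform the following step.
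\begin{itemize}
\item[(1)] If the mate of $u_i$ is some $v_j$ carrying at least $h$ marks, match $v_j$ to its first unmatched neighbour other than $u_i$. We call this a \emph{rescue}.
\item[(2)] Put a mark on the current mate of $u_i$, and match $u_i$ to its first unmatched neighbour other than this mate.
\end{itemize}
Afterwards, for $j=1,\dots,b$ in turn, if $v_j$ is still unmatched, match it to an unmatched neighbour other than its mate. The matching stays acyclic. So we only need to check that each vertex has two unmatched neighbours when it makes its choice.

Consider $u_i$ in (2). At most $i-1$ of its neighbours are matched to $u_1,\dots,u_{i-1}$. Any other matched neighbour was rescued and matched to a vertex after $u_i$. By the rule in (1), this can only have happened in step $i$. So at most $i$ neighbours of $u_i$ are matched, and none if $i=1$, as required.

There are at most $n$ marks and hence at most $n/h\le\sqrt n$ rescues. Once $v_j$ has $h$ marks, it can receive another one only in a step containing a rescue. So $v_j$ receives at most $h+\sqrt n$ marks. Now consider $v_j$ when it makes its choice. Each matched neighbour was either matched to one of $v_1,\dots,v_{j-1}$, or matched in a rescue, or matched in (2) to a vertex after $v_j$. In the last case $v_j$ was its mate and received a mark. So at most $j-1+h+2\sqrt n\le j+3\sqrt n$ neighbours of $v_j$ are matched, and at least two are not.
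\end{proof}

\section{The Diregularity lemma and a closure lemma}\label{closure}

A pair $(S,T)$ with $S\subseteq X$ and $T\subseteq Y$ is \emph{$r$-sparse} if the subgraph of $B$ induced by $S\cup T$ has maximum degree at most $r$. It is an \emph{$r$-hole} if in addition $|S|+|T|\ge n-r$. The \emph{position} of this hole is $|S|$. Note that $(\emptyset,Y)$ and $(X,\emptyset)$ are holes. In any $r$-hole,
\begin{equation}\label{holedeg}
d(x)\le|S|+2r\ \text{ for }x\in S,\qquad d(y)\le n-|S|+r\le|T|+2r\ \text{ for }y\in T.
\end{equation}

We call the hole \emph{$X$-rigid} if at most $|S|+3r$ vertices of $X$ have degree at most $|S|+2r$. This is so if $P(|S|+3r)$ holds or if $|S|+3r\ge n$. In that case, by~\eqref{holedeg},
\begin{equation}\label{rigid}
\text{all but $3r$ of $x_1,\dots,x_{|S|}$ lie in $S$, and all ranks in $S$ are at most $|S|+3r$.}
\end{equation}
We define \emph{$Y$-rigid} holes symmetrically. For $r$-holes $H=(S,T)$ and $H'=(S',T')$ we write $H\preceq H'$ if $|S\sm S'|\le 20r$ and $|T'\sm T|\le20r$.

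The graphs to which we apply these notions will satisfy
\begin{equation}\label{weak}
d(x_i)\ge i\quad\text{or}\quad d(y_{n-i})\ge n-i\qquad\text{for all }1\le i<n.
\end{equation}

\begin{prop}\label{holes}
Suppose that $B$ satisfies~\eqref{weak} and that $r$ is a positive integer.
\begin{itemize}
\item[(i)] Every $r$-sparse pair $(S,T)$ has $|S|+|T|\le n+3r$.
\item[(ii)] Let $H=(S,T)$ and $H'=(S',T')$ be $r$-holes with $|S|\le|S'|$. If $H'$ is $X$-rigid or $H$ is $Y$-rigid, then $H\preceq H'$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $|S|+|T|\ge n+2r+2$, and put $i:=|S|-r-1$. Then $d(x_i)\le n-|T|+r<i$. Also $n-i\le|T|$, and so $d(y_{n-i})\le n-|S|+r<n-i$. This contradicts~\eqref{weak} and proves (i).

For (ii), apply (i) to the $2r$-sparse pairs $(S\cap S',T\cup T')$ and $(S\cup S',T\cap T')$. This shows that $|S\sm S'|$ and $|T'\sm T|$ differ by at most $7r$. If $H'$ is $X$-rigid, then~\eqref{holedeg} gives $|S\cup S'|\le|S'|+3r$. If $H$ is $Y$-rigid, it gives $|T\cup T'|\le|T|+3r$. Either bound implies (ii).
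\end{proof}

We need two standard tools. The first is the Diregularity lemma of Alon and Shapira~\cite{as}, in the degree form stated in~\cite{kot}. An ordered pair $(A,A')$ of disjoint vertex sets is \emph{$\eps$-regular} if the density of edges from $A$ to $A'$ changes by less than $\eps$ on passing to any subsets of sizes more than $\eps|A|$ and $\eps|A'|$.

\begin{lemma}\label{reg}
For all $\eps,d\in(0,1)$ and $k_0$ there is $k_1$ such that every digraph $D$ of sufficiently large order $n$ has a spanning subdigraph $D'$ and a vertex partition into a set $V_0$ and between $k_0$ and $k_1$ \emph{clusters} of equal size, with the following properties:
\begin{itemize}
\item $|V_0|\le\eps n$;
\item on passing to $D'$, every out- and indegree drops by less than $(d+\eps)n$;
\item every ordered pair of distinct clusters is $\eps$-regular in $D'$, with density $0$ or at least $d$.
\end{itemize}
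\end{lemma}

The \emph{reduced digraph} has the clusters as vertices and the pairs of positive density as edges. The second tool is due to Erd\H os~\cite{erdos}.

\begin{lemma}\label{erdos}
Let $1/n\ll c,1/\ell,1/t$. Every $\ell$-partite $\ell$-uniform hypergraph with classes of size at most $n$ and at least $cn^\ell$ edges contains a complete $\ell$-partite subhypergraph with classes of size $t$.
\end{lemma}

Given a linking, we call $B$ \emph{saturated} if it has no Hamiltonian matching, but adding any new edge between $X$ and $Y$ creates one. The auxiliary digraph $D$ in the following proof is related to the shifted walks used in~\cite{ckko}.

\begin{lemma}\label{close}
Let $1/n\ll\eps\ll\theta<1$, and let $B$ be saturated and satisfy~\eqref{weak}. Let $H=(S,T)$ and $H'=(S',T')$ be $\eps n$-holes with $|S'|\ge|S|+\theta n$, such that every $\eps n$-hole $H''$ satisfies $H''\preceq H$ or $H'\preceq H''$. Put $X^*:=S'\sm S$ and $Y^*:=T\sm T'$. Then there are completely joined sets $X'\subseteq X$ and $Y'\subseteq Y$ such that
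\begin{itemize}
\item[(i)] $|X^*\sm X'|\le\theta n$ and $|Y^*\sm Y'|\le\theta n$,
\item[(ii)] all but $\theta n$ vertices of $X^*$ have degree at most $|Y'|+\theta n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose constants with $1/n\ll\eps_0\ll d\ll\eps\ll\gamma\ll\theta$. Let $X'$ consist of the vertices with at least $\gamma n$ neighbours in $Y^*$, and $Y'$ of those with at least $\gamma n$ neighbours in $X^*$.

Each vertex of $S\cup(X^*\sm X')$ has at most $2\gamma n$ neighbours in $T$. So this set forms a $\sqrt\gamma n$-sparse pair with all but at most $2\sqrt\gamma n$ vertices of $T$. Proposition~\ref{holes}(i) now gives $|X^*\sm X'|\le6\sqrt\gamma n$. The same argument applies to $Y^*\sm Y'$, and (i) follows. Property (ii) holds since at most $\gamma n^2$ edges join $X^*$ to $Y\sm Y'$.

It remains to show that $X'$ and $Y'$ are completely joined. Suppose that $x\in X'$ and $y\in Y'$ are not adjacent. As $B$ is saturated, it has a matching $M$ such that $M\cup I$ is a spanning path from $y$ to $x$. Order the edges of $M$ along this path. Write $x(e)\in X$ and $y(e)\in Y$ for the ends of $e\in M$, and note that $x(e)$ precedes $y(e)$.

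Let $D$ be the digraph with vertex set $M$ in which $ef$ is an edge if $e\ne f$ and $x(e)y(f)\in E(B)$. Put
$$A:=\{e\in M: xy(e)\in E(B)\},\qquad A':=\{e\in M: x(e)y\in E(B)\}.$$
Apply Lemma~\ref{reg} to $D$ with parameters $\eps_0$, $d$ and $1/\eps$. List the strong components of the reduced digraph as $R_1,\dots,R_t$ so that no edge goes from an earlier to a later component. Let $U_a$ be the union of the clusters in $R_1,\dots,R_a$. Then
$$H_a:=\big(x(U_a),\,y(U_t\sm U_a)\big)$$
is an $\eps n$-hole for each $0\le a\le t$. We have $H'\preceq H_t$, but not $H'\preceq H_0$. So there is an $a$ with $H_{a-1}\preceq H$ and $H'\preceq H_a$.

Let $K:=U_a\sm U_{a-1}$. Then $|X^*\sm x(K)|$ and $|Y^*\sm y(K)|$ are at most $40\eps n$. So both $A$ and $A'$ contain at least $\gamma n/2$ elements of $K$. Hence $R_a$ has more than one cluster, and each of $A$ and $A'$ contains a $\gamma/2$-fraction of some cluster of $R_a$. Going twice around a closed walk through these clusters, we obtain a closed walk $W_1\dots W_\ell$ with $4\le\ell\le4|R_a|$, and an index $b\ge2$, such that $A$ contains a $\gamma/2$-fraction of $W_1$ and $A'$ contains a $\gamma/2$-fraction of $W_b$. Replace $W_1$ by $W_1\cap A$ and $W_b$ by $W_b\cap A'$.

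By regularity, $D$ has at least $cn^\ell$ cycles $e_1\dots e_\ell$ with $e_i\in W_i$, where $c>0$ does not depend on $n$. (Choose $e_1$ with typical neighbourhoods in $W_2$ and $W_\ell$. Then choose $e_2,\dots,e_{\ell-2}$ in turn, each with a typical outneighbourhood in the next set. Finally choose an edge $e_{\ell-1}e_\ell$ between the two remaining neighbourhoods.) Lemma~\ref{erdos} yields disjoint sets $V_i\subseteq W_i$ of size $3\ell$ such that $D$ contains all edges from $V_i$ to $V_{i+1}$, with indices modulo $\ell$.

We can shrink the $V_i$ to size $3$ so that they lie in disjoint intervals of the order on $M$. Indeed, scan the order, and end an interval as soon as it contains three elements of a set not yet dealt with. Each interval contains at most two elements of every other such set, so all sets are dealt with. For $i>b$ shrink $V_i$ further to size~$2$.

Let $e$ be the first element of $V_1$ and $f$ the last element of $V_b$. Obtain $M_0$ from $M$ by deleting $V_1,\dots,V_\ell$ and adding $xy(e)$ and $x(f)y$. The path containing $xy(e)$ stops at the $X$-end of the second element of $V_1$. The path containing $x(f)y$ stops at the $Y$-end of the second element of $V_b$. So $M_0$ is acyclic. The unmatched vertices are partitioned into the balanced complete bipartite graphs $B_i$ spanned by
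$$\big(x(V_i)\cup y(V_{i+1})\big)\sm\{x(f),y(e)\}.$$
Each $V_i$ has consecutive elements $g,g'$ with $g\ne e$ and $g'\ne f$. Then $y(g)\in B_{i-1}$ and $x(g')\in B_i$ are mates. So Lemma~\ref{glue} gives a Hamiltonian matching of $B$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{onesided}}\label{secone}

Theorem~\ref{onesided} follows by applying the next result to $B(G)$.

\begin{thm}\label{bip}
Let $1/n\ll\beta$. Suppose that $d(x_1)\ge2$ and that $P(i)$ or $Q_{\beta n}(i)$ holds for each $2\le i<n$. Then $B$ is flexible.
\end{thm}

\begin{proof}
Suppose not, and fix a linking with no Hamiltonian matching. Adding edges preserves the hypothesis, so we may assume that $B$ is saturated. Clearly~\eqref{weak} holds. Since $P(n-1)$ is impossible, $d(y_1)\ge\beta n$. Choose $1/n\ll\eps\ll\theta\ll\beta$. In this proof, holes are $\eps n$-holes.

Consider a hole $(S,T)$ at position $p$ with $T\ne\emptyset$. By~\eqref{holedeg} we have $p\le n-\beta n+\eps n$. If $|i-p|\le\beta n/2$, then $n-i-\beta n\le|T|$, and~\eqref{holedeg} shows that $Q_{\beta n}(i)$ fails. Thus
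\begin{equation}\label{near}
P(i)\text{ holds for all }i\ge2\text{ with }|i-p|\le\beta n/2.
\end{equation}
It follows that every hole is $X$-rigid (trivially so if $T=\emptyset$). So by Proposition~\ref{holes}(ii), $H\preceq H'$ whenever the position of $H$ is at most that of $H'$. Let $u$ be the largest position of a hole with $T\ne\emptyset$.

We claim that $P(i)$ holds for all $2\le i\le u+\beta n/2$. Suppose that $P(s)$ fails for some $s$ in this range. By~\eqref{near}, there are holes $(S,T)$ and $(S',T')$ at consecutive positions $p$ and $p'\le u$ with
$$p+\beta n/2<s<p'-\beta n/2.$$
Apply Lemma~\ref{close} to them. By~\eqref{rigid}, all but $3\eps n$ of the vertices of $X$ with rank between $p'-\beta n/4$ and $p'$ lie in $X^*$. By~\eqref{near}, they have degree at least $p'-\beta n/4$. So Lemma~\ref{close}(ii) gives $|Y'|\ge p'-\beta n/4-\theta n\ge s+2$. As $P(s)$ fails, none of $x_1,\dots,x_s$ lies in $X'$. But all but $3\eps n$ of them lie in $S'$. So Lemma~\ref{close}(i) gives $s\le p+\theta n+3\eps n$. This contradiction proves the claim.

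Now apply Lemma~\ref{close} to a hole $(S,T)$ at position $u$ and the hole $(X,\emptyset)$. Then $|X\sm X'|\le u+\theta n$. By the claim, the conditions on $X$ in Lemma~\ref{greedy} are satisfied.

The vertices of $X$ with rank between $u+\beta n/4$ and $u+\beta n/2$ lie in $X^*$. So, as before, $|Y'|+\theta n\ge u+\beta n/4$, which exceeds the degree of every vertex in $S$. Together with Lemma~\ref{close}(ii), this gives
$$d(x_i)\le|Y'|+\theta n\qquad\text{for all }i\le n-\theta n.$$
Let $\beta n/2<j\le|Y\sm Y'|$ and put $i:=n-j+\theta n$. Then $P(i)$ fails. So $Q_{\beta n}(i)$ holds, and hence $d(y_j)\ge j+\beta n/2$. The last bound also holds for $j\le\beta n/2$, since $d(y_1)\ge\beta n$. Thus $B$ is flexible by Lemma~\ref{greedy}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

In Theorem~\ref{main} the exact conditions concern $Y$ at positions below $n/2$ and $X$ at positions above $n/2$. The next lemma cuts $B$ along a hole in such a way that neither family of conditions is affected.

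\begin{lemma}\label{split}
Let $1/n\ll\rho\ll\gamma\ll\alpha$, and let $m$ be an integer with $2\alpha n\le m\le n/2$. Suppose that $B$ has minimum degree at least $\alpha n$ and a $\rho n$-hole $(S,T)$ with $\big||S|-m\big|\le\rho n$. Suppose further that the following hold.
\begin{itemize}
\item[(a)] At least $\alpha n$ vertices of $Y$ have degree at least $m+\alpha n$.
\item[(b)] $Q(i)$ or $P_{\gamma n}(i)$ holds for each $i\le m-\gamma n$, and $P(i)$ or $Q_{\gamma n}(i)$ holds for each $i\ge m+\gamma n$.
\item[(c)] Either {\rm(c1)} $Q(i)$ holds for all $m-\alpha n\le i\le m$, or {\rm(c2)} $m=\lfloor n/2\rfloor$ and $d(x_{m-\alpha n})\ge n/2+1$.
\item[(d)] Either {\rm(d1)} $P(i)$ holds for all $m<i\le m+\alpha n$, or {\rm(d2)} $m=\lfloor n/2\rfloor$ and $d(y_{m-\alpha n})\ge n/2+1$.
\end{itemize}
Then $B$ is flexible.
\end{lemma}

\begin{proof}
Fix a linking and one valid alternative in each of (c) and (d). All implicit constants below are absolute. We write $Z\approx Z'$ if two sets differ in $O(\rho n)$ vertices. Call a vertex \emph{heavy} if its degree is at least $n/2+1$.

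\smallskip\noindent\emph{Step 1: adjusting the hole.}
We first define a set $X_0\approx S$.

In case (d1), $P(m+3\rho n)$ and~\eqref{holedeg} show that $S\approx\{x_1,\dots,x_m\}$. Let $X_0$ consist of those among $x_1,\dots,x_m$ which have at least $\alpha n/2$ neighbours outside $T$. Every vertex of $S$ has this many neighbours outside $T$, so $X_0\approx S$.

In case (d2), $T$ contains at least $\alpha n/2$ heavy vertices, each with at most $3\rho n$ non-neighbours in $X\sm S$. Let $X_0$ consist of the vertices of $X$ with fewer than $4\gamma n$ neighbours in $T$. Then $S\subseteq X_0$. Each vertex of $X_0\sm S$ misses at least half of the heavy vertices in $T$, so $|X_0\sm S|\le6\rho n$. In both cases, every vertex of $X_0$ has at least $\alpha n/2$ neighbours outside $T$.

Call $y\in Y$ \emph{movable} if it has at least $\gamma n$ neighbours in $X\sm S$, and \emph{fixed} otherwise. A fixed vertex has at least $\alpha n/2$ neighbours in $S$, and so lies outside $T$. We now define a set $U\approx Y\sm T$ containing all fixed vertices.

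In case (c1), let $U$ consist of $y_{n-m},\dots,y_n$ and the fixed vertices. By $Q(m-3\rho n)$ and~\eqref{holedeg}, the $m-3\rho n$ vertices of highest rank in $Y$ lie outside $T$. As $|Y\sm T|\le m+2\rho n$, we have $U\approx Y\sm T$.

In case (c2), let $U$ consist of the vertices with at least $4\gamma n$ neighbours in $S$. Here $S$ contains at least $\alpha n/2$ heavy vertices, each with at most $3\rho n$ non-neighbours in $Y\sm T$. So $U\approx Y\sm T$, as in case (d2).

By (a), the $\alpha n$ vertices of highest rank in $Y$ are movable. They lie in $U$ in case (c1), and outside $T$ in case (c2). So $U$ contains at least $\alpha n/2$ movable vertices.

\smallskip\noindent\emph{Step 2: balancing.}
Let $f:=\max\{0,|X_0|-|U|+1\}=O(\rho n)$. We say that we are in the \emph{crossing case} if $f\ge1$ and at least $\alpha n/6$ links join $X_0$ to $Y\sm U$. Put $g:=f-1$ in the crossing case and $g:=f$ otherwise. We will find an acyclic matching $F$ of size $g$ between $X_0$ and $Y\sm U$.

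We may assume that $f\ge1$. Then we are not in both of the cases (c1) and (d1), so $m=\lfloor n/2\rfloor$. A heavy vertex of $X$ has at least $a:=n-m+1-|U|$ neighbours outside $U$. A heavy vertex of $Y$ has at least $b:=|X_0|-m+1$ neighbours in $X_0$. Note that $a+b\ge f+1$. Moreover, $b\ge f$ in case (c1) and $a\ge f$ in case (d1). So one of the following holds:
\begin{itemize}
\item we are in case (c2) and $a\ge(f+1)/2$; then let $W$ be the set of heavy vertices in $S\cap X_0$ and let $Z:=Y\sm U$;
\item we are in case (d2) and $b\ge(f+1)/2$; then let $W$ be the set of heavy vertices in $T\sm U$ and let $Z:=X_0$.
\end{itemize}
Either way $|W|\ge\alpha n/3$, each vertex of $W$ has at least $(f+1)/2$ neighbours in $Z$, and each vertex of $Z$ has fewer than $4\gamma n$ neighbours in $W$.

By the choice of $g$, at least $\alpha n/6$ vertices of $W$ send at least $g/2$ edges to $Z$ which are not links. Choose the edges of $F$ among these greedily. While $|F|<g$, at least $(\alpha n/6-g)g/2$ of them have an unmatched end in $W$. At most $4\gamma ng$ of those have a matched end in $Z$, and at most $g$ join mates. So we can always continue.

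\smallskip\noindent\emph{Step 3: the partition.}
Let $X_1:=X_0\sm V(F)$ and $X_2:=X\sm X_0$. List the movable vertices of $U$ as $w_1,\dots,w_\ell$ in decreasing order of rank. Choose $k$ so that $w_1,\dots,w_k$ and the fixed vertices form a set $Y_1$ of size $|X_1|$. Then $\ell-k=|U|-|X_1|$, which is nonnegative and $O(\rho n)$.

Outside the crossing case we have $\ell>k$. There, if $Y_1$ is precisely the set of mates of $X_1$ with respect to $F$, we replace $w_k$ by $w_{k+1}$ in $Y_1$. In all cases put $Y_2:=Y\sm(Y_1\cup V(F))$. Some vertex of $X_1$ now has its mate in $Y_2$. (In the crossing case this holds because $F$ meets at most $2g$ links.)

Let $B_1$ and $B_2$ be the subgraphs induced by $X_1\cup Y_1$ and $X_2\cup Y_2$, and let $n_1$ and $n_2$ be their class sizes. By Lemma~\ref{glue}, it remains to show that both are flexible. We will use that $X_1\approx S$ and $Y_2\approx T$.

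\smallskip\noindent\emph{Step 4: $B_2$ is flexible.}
By Theorem~\ref{bip}, it suffices to show that $B_2$ satisfies $P(i)$ or $Q_{\gamma n/4}(i)$ for each $1\le i<n_2$. Put $i^*:=i+|X_0|$. We make two observations.

First, if $B$ satisfies $Q_{\gamma n}(i^*)$, then $B_2$ satisfies $Q_{\gamma n/4}(i)$. Indeed, all vertices of $Y_2$ are movable and so have degree at least $3\gamma n/4$ in $B_2$. This settles the case $n_2-i\le\gamma n/2$. For the other case, note that all but $O(\rho n)$ vertices of $Y_2$ lose only $O(\rho n)$ neighbours on passing to $B_2$. So at most
$$\max\{0,n_2-i-\gamma n\}+O(\rho n)<n_2-i-\gamma n/4$$
of them have degree less than $n_2-i+\gamma n/4$ in $B_2$.

Secondly, if $B$ satisfies $P(i^*)$ and $x_{i^*},\dots,x_n\in X_2$, then $B_2$ satisfies $P(i)$. This is because these $n_2-i+1$ vertices lose at most $|Y\sm Y_2|=|X_0|$ neighbours each.

In case (d1), these observations together with (b) and (d1) deal with all $i^*>m$. If $i^*\le m$, then $i=O(\rho n)$ and every vertex of $X_2$ has degree at least $i+2$ in $B_2$. For vertices of rank above $m$ this follows from $P(m+1)$, and the others have at least $\alpha n/2$ neighbours in $T$.

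In case (d2), every vertex of $X_2$ has degree at least $3\gamma n$ in $B_2$. This gives $P(i)$ for $i<\gamma n/2$. At least $\alpha n/3$ heavy vertices of $Y_2$ have only $O(\rho n)$ non-neighbours in $X_2$. This gives $Q_{\gamma n/4}(i)$ for $\gamma n/2\le i\le\alpha n/4$. If $i>\alpha n/4$, then all vertices of $X_0$ have degree at most $m+5\gamma n<i^*$. So (b) and the two observations apply.

\smallskip\noindent\emph{Step 5: $B_1$ is flexible.}
We use Theorem~\ref{bip} with the classes exchanged. Thus we must show that $B_1$ satisfies $Q(i)$ or $P_{\gamma n/4}(i)$ for each $1\le i<n_1$, except that for $i=n_1-1$ we only need all vertices of $Y_1$ to have degree at least $2$ in $B_1$.

Every vertex of $X_1$ has degree at least $\alpha n/3$ in $B_1$, and all but $O(\rho n)$ of them lose only $O(\rho n)$ neighbours. So, as in Step~4, $B_1$ satisfies $P_{\gamma n/4}(i)$ whenever $B$ satisfies $P_{\gamma n}(i')$ for some $i'=i+O(\rho n)$.

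Suppose first that $i\le m-6\gamma n$, and put $i':=i+\ell-k+1$. By (b) and the previous remark, we may assume that $B$ satisfies both $Q(i)$ and $Q(i')$. By $Q(i')$, the $i'+1$ vertices of highest rank in $Y$ have at least $4\gamma n$ neighbours in each of $S$ and $X\sm S$. So they are $w_1,\dots,w_{i'+1}$. In particular $i'+1\le\ell$, that is, $i+1\le k-1$. Hence the $i+1$ vertices of highest rank lie in $Y_1$, and $B_1$ inherits $Q(i)$.

Now suppose that $i>m-6\gamma n$, so that $j:=n_1-i\le7\gamma n$. In case (c2) we argue as in case (d2). The degrees in $Y_1$ give $Q(i)$ if $j<\gamma n/2$, and the heavy vertices of $X_1$ give $P_{\gamma n/4}(i)$ otherwise.

In case (c1), call $y\in Y_1$ \emph{low} if its degree in $B_1$ is at most $j+1$. Then $Q(i)$ says that fewer than $j$ vertices are low. A low vertex is movable, so it is some $y_{n-r}$ with $r\le m$. By $Q(m-\alpha n)$ we must have $r\ge m-\alpha n$. So by $Q(r)$ its degree in $B_1$ is at least $n_1-r+2$, and hence $r\ge n_1-j+1$.

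All vertices of higher rank than a low vertex $y$ lie in $Y_1$, with the exception of $w_k$ when $y=w_{k+1}$. So if some vertex other than $w_{k+1}$ is low, then the $n_1-j+1$ vertices of highest rank lie in $Y_1$ and are not low. In this case at most $j-1$ vertices are low, as required. Otherwise only $w_{k+1}$ can be low, which suffices for $j\ge2$. If $w_{k+1}=y_{n-r}$ is low, then $r\le n_1$, and so its degree in $B_1$ is at least $2$. This suffices for $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\beta$ is small. Choose constants with
$$1/n\ll\eps\ll\theta\ll\gamma_1\ll\eta\ll\gamma_2\ll\beta.$$
Suppose that $G$ is an edge-maximal counterexample. Then $B:=B(G)$ is saturated and satisfies~\eqref{weak}. Condition (i) says that for all $i\le n/2$
\begin{equation}\label{hyp}
d(x_{i-\beta n})\ge\min\{i+\beta n,n/2\}+1\quad\text{or}\quad Q(i).
\end{equation}
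Condition (ii) says the same with $X$ and $Y$ exchanged. Taking $i=1$ shows that $B$ has minimum degree at least $\beta n$. Note also that for $\gamma\le\beta$ and $i\le n/2+1-\gamma n$, the first alternative in~\eqref{hyp} implies $P_{\gamma n}(i)$.

\smallskip\noindent\emph{Case 1: there is an $\eta n$-hole $(S,T)$ with $|S|,|T|\ge n/2-\eta n$.}

Suppose that the first alternatives in both (i) and (ii) hold for all $\beta n<i\le n/2-\beta n/2$. Then $d_j^+,d_j^-\ge\min\{j+\beta n,n/2\}$ for all $j<n/2$, and $G$ is Hamiltonian by Theorem~\ref{ckko}. So, reversing all edges if necessary, we may assume that $Q(i_0)$ holds for some $i_0$ in this range.

We apply Lemma~\ref{split} with $m:=\lfloor n/2\rfloor$, $\rho:=5\eta$, $\gamma:=\gamma_2$ and $\alpha:=\beta/4$. Proposition~\ref{holes}(i) gives $\big||S|-m\big|\le\rho n$. Condition (a) follows from $Q(i_0)$, and (b) from~\eqref{hyp} and its mirror image. If (c1) fails, then the first alternative in~\eqref{hyp} holds for some $m-\alpha n\le i\le m$, which gives (c2). In the same way (d) holds. So $B$ is flexible, a contradiction.

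\smallskip\noindent\emph{Case 2: there is no such hole.}

From now on, holes are $\eps n$-holes. Each hole $(S,T)$ is either a \emph{left} hole, with $|S|<n/2-\eta n$, or a \emph{right} hole, with $|T|<n/2-\eta n$. Consider a left hole at position $p>0$. By~\eqref{holedeg} we have $\beta n\le d(x_p)\le p+2\eps n$. So~\eqref{hyp} implies that
\begin{equation}\label{left}
Q(i)\text{ holds for all }p-\beta n/2\le i\le p+\eta n.
\end{equation}
Hence all left holes are $Y$-rigid. Symmetrically, all right holes are $X$-rigid, and a right hole at position $p$ with $T\ne\emptyset$ gives $P(i)$ for all $p-\eta n/2\le i\le p$. By Proposition~\ref{holes}(ii), $H\preceq H'$ whenever the position of $H$ is at most that of $H'$.

Suppose that every hole has $S=\emptyset$ or $T=\emptyset$. Then Lemma~\ref{close}, applied to $(\emptyset,Y)$ and $(X,\emptyset)$, gives completely joined sets $X'$ and $Y'$ of size at least $n-\theta n$. So $B$ is flexible by Lemma~\ref{greedy}, a contradiction. By symmetry, we may therefore assume that some left hole has positive position.

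Let $(S,T)$ be a left hole of largest position $u$, and let $(S',T')$ be a right hole of smallest position $v$. Apply Lemma~\ref{close} to these two holes. We claim that
$$|Y'|\ge n/2+\eta n/3.$$
If $T'=\emptyset$, this follows from Lemma~\ref{close}(i), as $Y^*=T$. Otherwise, the vertices of $X$ with rank between $v-\eta n/8$ and $v$ have degree at least $v-\eta n/8$. By~\eqref{holedeg} and~\eqref{rigid}, all but $3\eps n$ of them lie in $X^*$. Since $v\ge n/2+\eta n-\eps n$, the claim now follows from Lemma~\ref{close}(ii).

Put $m:=u+2\theta n$. Then
\begin{equation}\label{middle}
P(i)\text{ holds for all }m\le i\le n/2+\eta n/4.
\end{equation}
Indeed, if $P(i)$ fails for such an $i$, then none of $x_1,\dots,x_i$ lies in $X'$. All but $3\eps n$ of them lie in $S'$, and so $i\le u+\theta n+3\eps n<m$.

Finally, we apply Lemma~\ref{split} to $(S,T)$ with this $m$ and with $\rho:=2\theta$, $\gamma:=\gamma_1$ and $\alpha:=\eta/8$. Conditions (a) and (c1) follow from~\eqref{left} with $p=u$, using $Q(u-\beta n/2)$ for (a). Condition (d1) follows from~\eqref{middle}. Condition (b) follows from~\eqref{hyp} for $i\le m$, from~\eqref{middle} for $m\le i\le n/2+\eta n/4$, and from the mirror image of~\eqref{hyp} for all larger $i$. So $B$ is flexible. This contradiction completes the proof.
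\end{proof}

\end{document}
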